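\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\stbt}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Zb}{\breve{\mathbf{Z}}_p}
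\newcommand{\Qb}{\breve{\mathbf{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfj}{\mathbf{j}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\newcommand{\cBF}{{}_c\mathcal{BF}}

\begin{document}

\title{Beilinson--Flach classes and logarithmic derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the explicit reciprocity law of Kings, Loeffler and Zerbes, which identifies the Perrin-Riou logarithm of the three-variable Beilinson--Flach class with Hida's $p$-adic Rankin--Selberg $L$-function. We compute the Coleman power series of the class directly, by taking logarithmic derivatives of $q$-expansions. The argument takes place in weight two, and needs neither syntomic cohomology nor Kato's reciprocity law.
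\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The link between cyclotomic units and the $p$-adic zeta function is a short calculation: one writes down the Coleman power series of the units and takes its logarithmic derivative. For the Rankin convolution of two Hida families, the units are replaced by the Beilinson--Flach classes of \cite{LLZ14}. The link to $L$-values is then the explicit reciprocity law of Kings, Loeffler and Zerbes \cite[Theorem B]{KLZ17}, on which the arithmetic results of their paper rest.

Their proof is indirect. It passes through motivic classes of every weight, evaluates the syntomic regulators of these, and concludes by analytic continuation. Our aim is to show that the law can be obtained in the same way as its cyclotomic model, by differentiating.

\subsection{Statements of the main results}

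Let $p\ge5$. Let $T$ be the ordinary part of the \'etale $H^1$ of a single modular curve $Y_1(Np^r)$, with its submodule $T^+$ and unramified quotient $T^-$. The Beilinson--Flach classes of this level form an element $\bfz$ of the cyclotomic Iwasawa cohomology of $T\otimes T$ over $\Qp$. Our first result determines its Coleman series. The notation is explained in \S\ref{sect:setup}.

\begin{lettertheorem}[Theorem \ref{thm:A}]\label{lthm:A}
The image of $\bfz$ in the cohomology of $T^-\otimes T^-$ is zero. The resulting class in the cohomology of $T^-\otimes T^+$ has a Coleman measure $\mu$, and for every ordinary cusp form $g$ of weight $2$,
\[ U_p^r\,(\delta_a\otimes\omega_g)(\mu)=e_{\ord}(g_a\cdot\cE_a). \]
Here $\delta_a$ is expansion at a cusp, $g_a$ is a translate of $g$ by a diamond operator, and $\cE_a$ is an explicit Eisenstein measure.
\end{lettertheorem}

Now let $\bff,\bfg$ be any Hida families, of tame levels $N_f,N_g$ and tame characters $\varepsilon_\bff,\varepsilon_\bfg$. Let $\bfa$ be a new cuspidal branch of $\bff$, with Atkin--Lehner pseudo-eigenvalue $\lambda(\bfa)$, and let $c>1$ be prime to $6pN_fN_g$. Write $\bfk,\bfk'$ for the weight variables and $\bfj$ for the cyclotomic variable. Integrating a character in Theorem \ref{lthm:A} gives the reciprocity law in its precise form \cite[Theorem 10.2.2]{KLZ17}.

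\begin{lettertheorem}[Kings--Loeffler--Zerbes]\label{lthm:B}
At $p$, the class $\cBF^{\bff,\bfg}$ vanishes in the cohomology of $\sF^{--}M(\bff\otimes\bfg)^*$, and so defines a class for $\sF^{-+}M(\bff\otimes\bfg)^*$. Its big logarithm satisfies
\[
 \left\langle\cL\big(\cBF^{\bff,\bfg}\big),\eta_\bfa\otimes\omega_\bfg\right\rangle
 =\lambda(\bfa)^{-1}(-1)^{1+\bfj}
 \left(c^2-c^{2\bfj-\bfk-\bfk'}\varepsilon_\bff(c)^{-1}\varepsilon_\bfg(c)^{-1}\right)
 L_p(\bfa,\bfg,1+\bfj).
\]
\end{lettertheorem}

The terms are recalled in \S\ref{sect:terms}, and the sign conventions in Remark \ref{rmk:signs}. As in \cite{KLZ17}, there is no hypothesis on the residual representations. The Euler system argument leading from Theorem \ref{lthm:B} to bounds for Selmer groups \cite[\S11]{KLZ17} is unchanged, and we do not repeat it.

\subsection{Outline of the proof of Theorem \ref{lthm:A}}

Work modulo $p^n$, and contract the second factor of the Beilinson--Flach class over $\Qp(\zeta_{p^m})$ with an \'etale class corresponding to $g$. We obtain a class in $H^2$ of the modular curve, which near a cusp has two descriptions. By construction, it is the norm of a symbol $\{u,h\}$, where $u$ is a Siegel unit and $dh/h\equiv g\,dq/q$. Over a large enough field, it is also a sum of symbols $\{t,h'\}$ with $t$ \emph{constant}, and these constants are the coordinates of the Galois cohomology class.

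We apply to both descriptions the logarithmic Jacobian with respect to $q\,d/dq$ and a derivation $\partial$ which differentiates with respect to $\zeta_{p^m}$. The first gives $g$ times an Eisenstein series. The second gives the numbers $\partial\log t$, which are values of the Coleman series. We then let $m$ and $n$ grow.

Besides the constructions needed to state Theorem \ref{lthm:B}, this uses three general results: Hodge--Tate theory for $H^1$ of a curve, Tate's estimate for differents in the cyclotomic tower, and the Merkurjev--Suslin theorem. We refer to \cite{KLZ17} only for definitions and normalisations.

\subsubsection*{Comparison with earlier approaches}

The proof in \cite{KLZ17} has four main inputs, none of which is used here:
\begin{itemize}
 \item the interpolation of Rankin--Eisenstein classes of all weights, based on the elliptic polylogarithm;
 \item the syntomic regulator formula of \cite{KLZ20};
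 \item the compatibility of Ohta's isomorphism with $p$-adic Hodge theory in higher weights, which is deduced from Kato's reciprocity law;
 \item a theorem of Nekov\'a\v{r} and Nizio\l, which gives the vanishing in $\sF^{--}$.
\end{itemize}
The first and third are of independent interest, and we do not reprove them. Syntomic regulators also underlie the one-variable law of Bertolini, Darmon and Rotger \cite{BDR15} and the extension to Coleman families \cite{LZ16}. Huang, Kazi and Marannino \cite{HKM26} have recently simplified the regulator step of this strategy for diagonal classes.

Our method belongs to an older tradition. Derivations of local rings occur in the reciprocity laws of Iwasawa and Sen \cite{Sen80}. The use of $d\log\wedge\,d\log$ on $K_2$, and its compatibility with norms, are due to Kato \cite{Kat99}; see also \cite{Sch98}. The closest precedent is the work of Fukaya \cite{Fuk03}, continued in \cite{FK24}, which obtains $p$-adic $L$-functions of modular forms from the $q$-expansions of symbols of two Siegel units. Coleman's description of the Hodge--Tate map by logarithmic derivatives \cite{Col84} is what allows us to put a cusp form in place of one of the units. When that form is a theta series, Burungale and Sangiovanni Vincentelli \cite{BS26} have computed the dual exponential of a similar cup product near a cusp, using $\mathbf{B}_{\mathrm{dR}}^+$-valued cocycles in the manner of Colmez. What we add is the comparison of the two symbols above, which treats arbitrary Hida families by a calculation modulo $p^n$.

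\section{Setup and notation}\label{sect:setup}

Embed $\overline{\QQ}$ in $\mathbf{C}$ and in $\Cp$, and put $\zeta_n=e^{2\pi i/n}$. We use $(\zeta_{p^m})_m$ as a basis of $\Zp(1)$, so that twisting a module changes only its Galois action. Characters of $\Gamma=\operatorname{Gal}(\Qp(\mu_{p^\infty})/\Qp)=\Zp^\times$ are written $t\mapsto t^\chi$. Let $\Qb\subset\Cp$ be the completed maximal unramified extension of $\Qp$, with integers $\Zb$ and Frobenius $\sigma$.

Fix $N$ prime to $p$, an integer $c>1$ prime to $6Np$, and $r\ge1$ such that
\[ p^r\equiv1\pmod N. \]
Such $r$ are cofinal, so nothing is lost. Put $M=Np^r$.

\subsection{Modular curves and cusps}\label{sect:curves}

Let $Y=Y_1(M)$ classify elliptic curves with a point $P$ of order $M$. A form of weight $2$ is identified with a differential on $Y$, and $\phi|\gamma$ denotes pullback. The operators $\langle\alpha\rangle_p$ and $\langle\alpha\rangle_N$ multiply the $p$-part and the prime-to-$p$ part of $P$ by $\alpha$. The transpose of $U_p$ is $U_p'$, and $e_\ord,e'_\ord$ are the limits of $U_p^{k!},(U_p')^{k!}$. On any Laurent series, $U_p$ means $\sum\gamma_\ell q^\ell\mapsto\sum\gamma_{p\ell}q^\ell$.

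The usual $q$-expansion is the coefficient of $dq/q$ at $\infty=(\Tate(q),\zeta_M)$. We also expand at
\[ s_a=\big(\Tate(q^{p^r}),\ \zeta_Nq^{a/N}\big),\qquad a\in(\ZZ/p^r\ZZ)^\times, \]
where $a/N$ is computed modulo $p^r$. For $N'\mid N$ consider the Atkin--Lehner matrices of level $N'p^r$
\begin{equation}\label{eq:AL}
 W_{N'p^r}=\stbt{0}{-1}{N'p^r}{0},\qquad
 W_{N'}=\stbt{1-p^r}{1}{-N'p^r}{N'},\qquad
 w=\tfrac1{N'}W_{N'p^r}W_{N'}=\stbt{p^r}{-1}{p^r(1-p^r)}{p^r}.
\end{equation}
The first exchanges $U_p$ with $U_p'$ and inverts the diamond operators. The second commutes with $\langle\alpha\rangle_p$, and with $U_p^m$ whenever $p^m\equiv1\bmod N$; see \cite[\S1]{AL78}. The third is independent of $N'$ and carries $\infty$ to $s_1$. Hence
\begin{equation}\label{eq:cusp}
 s_a^*\phi=\langle a^{-1}\rangle_p(\phi|w),\qquad\text{and}\qquad
 s_a^*\big((U_p')^m\phi\big)=U_p^m(s_a^*\phi)\quad\text{if }p^m\equiv1\bmod N.
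\end{equation}

\subsection{Cohomology and the Hodge--Tate map}\label{sect:HT}

All cohomology is \'etale. Put $H=H^1(Y_{\overline\QQ},\Zp(1))$ and $H_c=H^1_c(Y_{\overline\QQ},\Zp(1))$. These are free $\Zp$-modules in perfect duality, and we regard $b\in H_c$ as the linear form $\xi\mapsto\operatorname{tr}(\xi\cup b)\in\Zp(1)$ on $H$. Thus $e_\ord H_c$ is dual to $T=e'_\ord H$. By Ohta \cite{Oht00}, there is an exact sequence of $\Zp$-free modules for $G_{\Qp}$ and the Hecke algebra,
\[ 0\to T^+\to T\to T^-\to0, \]
in which $T^-$ and $T^+(-1-\bfk')$ are unramified. Here $t^{\bfk'}$ acts as $\langle t^{-1}\rangle_p$. (For the translation to this model of $Y$, see \cite[\S7.2]{KLZ17}.)

\begin{theorem}[Hodge--Tate theory]\label{thm:HT}
For smooth rigid curves $Z$ over $\Cp$ there is a functorial $\Zp$-linear map $\HT\colon H^1(Z,\Zp(1))\to\Omega^1(Z)$, sending the Kummer class $\kappa(h)$ of a unit $h$ to $dh/h$. For $Z=Y$ it is the map induced by the de Rham comparison isomorphism, and gives an exact sequence
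\[ 0\to H^1(X_1(M),\cO)\otimes\Cp(1)\to H\otimes\Cp\xrightarrow{\ \HT\ }M_2(M,\Cp)\to0, \]
compatible with $G_{\Qp}$, correspondences and Poincar\'e duality. The image of $H_c\otimes\Cp$ is $S_2(M,\Cp)$.
\end{theorem}

This goes back to \cite{Tat67,Col84,Fal88}. See \cite[Proposition 3.23, Lemma 3.24]{Sch13} for the first sentence, and \cite{DLLZ23} for open varieties in the same framework. We put
\[ \delta_a=s_a^*\circ\HT\colon H\otimes\Cp\to\Cp[[q]]. \]
For $j\ne0$, an open subgroup of inertia has no invariants in $\Cp(j)$ \cite{Tat67}. This has three consequences.
\begin{enumerate}[(HT1)]
 \item The map $\delta_a$ kills $T^+$, and is injective on $T^-\otimes\Cp$.
 \item If $b\in e_\ord H_c$ vanishes on $T^+$, then $\HT(b)=0$. Indeed, inertia acts on $b$ by the cyclotomic character.
 \item For $b\in e_\ord H_c\otimes\Cp$, the restriction of $b$ to $T^+\otimes\Cp$ depends only on $g=\HT(b)$. It is the de Rham pairing with $g$, and we denote it by $\omega_g$.
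\end{enumerate}

\subsection{Beilinson--Flach classes}\label{sect:BF}

Normalise the Weil pairing on $\Tate(q)[n]$ by $\langle\zeta_n,q^{1/n}\rangle=\zeta_n$. For $m\ge1$, let $Y_m$ be the curve over $\QQ(\zeta_{p^m})$ classifying triples $(E,e_1,e_2)$, where $(e_1,e_2)$ embeds $\ZZ/p^m\times\ZZ/Mp^m$ in $E$ and $\langle e_1,Me_2\rangle=\zeta_{p^m}$. It carries the Siegel unit $u={}_c\theta_E(e_2)$ of \cite[\S1]{Kat04}, and two finite \'etale maps to $Y_{\QQ(\zeta_{p^m})}$,
\[ \pi_1=\big(E/\langle e_1\rangle,\ p^me_2\big),\qquad \pi_2=\big(E/\langle e_1+Me_2\rangle,\ p^me_2\big). \]
The degree of $\pi_1$ is $p^{3m}$: it corresponds to the subgroup of $\Gamma_1(M)$ with diagonal entries $1$ modulo $Mp^m$ and lower left entry $0$ modulo $Mp^{2m}$.

The class $(\pi_1,\pi_2)_*\kappa(u)\in H^3(Y^2_{\QQ(\zeta_{p^m})},\Zp(2))$ defines, by Hochschild--Serre and K\"unneth, a class
\[ z_m\in H^1(\QQ(\zeta_{p^m}),H\otimes H). \]
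We choose signs so that $\kappa(t)\cup\mathrm{pr}_1^*\xi\cup\mathrm{pr}_2^*\xi'$ corresponds to $\kappa(t)\otimes\xi\otimes\xi'$ for constant $t$. By \cite[\S\S3.1, 3.3]{LLZ14}, the classes
\[ \bfz_m=(U_p'\otimes U_p')^{-m}(e'_\ord\otimes e'_\ord)\,z_m \]
are norm-compatible in $m$ and in $r$. Write $\HIw(-)=\varprojlim_mH^1(\Qp(\zeta_{p^m}),-)$, and let $\bfz\in\HIw(T\otimes T)$ be the localisation of $(\bfz_m)_m$.

\subsection{Coleman series and the big logarithm}\label{sect:Col}

Let $V$ be an unramified $\Zp[G_{\Qp}]$-module, finite and free over $\Zp$, and let $y\in\HIw(V(1))$. Choose a basis $(v_\nu)$ of $V$. Over the fields $\Qb(\zeta_{p^m})$, Kummer theory writes $y_m=\sum_\nu t_{\nu,m}\otimes v_\nu$, with $(t_{\nu,m})_m$ norm-compatible in the $p$-completed multiplicative groups. Coleman's theorem \cite{Col79} gives unique $C_\nu\in X^{\Zp}\times\big(1+(p,X)\Zb[[X]]\big)$ such that $t_{\nu,m}=C_\nu^{\sigma^{-m}}(\zeta_{p^m}-1)$. Set
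\[
 P_y=\sum_\nu v_\nu\otimes(1+X)\frac{C_\nu'}{C_\nu},\qquad
 P_y^\circ(X)=P_y(X)-\frac1p\sum_{\rho^p=1}P_y\big(\rho(1+X)-1\big).
\]
The series $P_y$ has at most a simple pole at $0$, its coefficients lie in $\mathbf{D}(V)=(V\otimes\Zb)^{G_{\Qp}}$, and $y\mapsto P_y$ is injective. If there is no pole, then $P_y^\circ=\int(1+X)^t\,d\mu(t)$ for a unique measure $\mu$ on $\Zp^\times$, the \emph{Coleman measure} of $y$.

Twisting by a character $\chi$ of $\Gamma$ does not change $\HIw$, so this applies to $y\in\HIw(V(1+\chi))$. The big logarithm of such a class is
\begin{equation}\label{eq:PR}
 \cL(y)=\int_{\Zp^\times}t^{\,\bfj-1-\chi}\,d\mu(t).
\end{equation}
This is the map of \cite[\S8.2]{KLZ17}, because $y\mapsto P_y$ is Fontaine's isomorphism \cite[\S V.3]{CC99} and $P_y^\circ=(1-\varphi)P_y$. We need the cases $T^-\otimes T^+$, where $\chi=\bfk'$, and $T^-\otimes T^-$, where $\chi=-1$.

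\subsection{The Eisenstein measure}\label{sect:Eis}

For $i$ prime to $N$ and a continuous function $\Phi$ on $\Zp^\times\times\Zp^\times$, put
\[ E_i(\Phi)=\sum_{\substack{x,y\in\ZZ\\ xy>0,\ p\nmid xy}}\sgn(x)\,\Phi(x,y)\,\zeta_N^{iy}\,q^{xy}. \]
This is Katz's Eisenstein measure (\cite{Ktz76}; see \cite[\S5.3]{LLZ14}). It takes values in the ring of $p$-adic modular functions of tame level $N$, and $E_i=\langle i\rangle_NE_1$. That ring contains the classical forms of level $M$, and on it $U_p^{k!}$ converges pointwise to $e_\ord$ \cite{Hid88}.

Let $\epsilon_1=c^2$ and $\epsilon_c=-1$. For $\psi$ continuous on $\Zp^\times$, define
\[
 \cE_a(\psi)=\sum_{i\in\{1,c\}}\epsilon_iE_i(\Phi_i),\qquad
 \Phi_i(x,y)=\begin{cases}\dfrac{i^2}{N^2x}\,\psi\Big(\dfrac{-i^2y}{N^2x}\Big)&\text{if }Nx\equiv ia\bmod p^r,\\[2mm]0&\text{otherwise.}\end{cases}
\]
Finally, for a form $g$ of level $M$ we put $g_a=\langle-a^{-1}\rangle_p\,g$.

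\section{Logarithmic derivatives}

In this section $n\ge1$, and $K$ is a finite extension of $\Qb$ containing $\zeta_{Mp^n}$. For $m\ge\max(n,r)$ we write $\zeta=\zeta_{p^m}$ and $L=K(\zeta)$, and we let $\varpi$ be a uniformiser of $L$.

\subsection{Differentiating with respect to a root of unity}

\begin{lemma}\label{lem:der}
For all large $m$ there is an $\cO_K$-linear derivation $\partial\colon\cO_L\to\cO_L/p^n$ such that $\partial\zeta=p\zeta$ and $\varpi\mid\partial\varpi$.
\end{lemma}

\begin{proof}
The module $\Omega=\Omega^1_{\cO_L/\Zb}$ is generated by $d\varpi$. Its annihilator is the different $\mathfrak d_L$, which is divisible by $p^{m-1}$. Write $d\zeta=\zeta e\,d\varpi$. The quotient $\Omega/\cO_L\,d\zeta$ has as annihilator the different of $L/\Qb(\zeta)$, whose valuation tends to $0$ as $m\to\infty$ \cite[\S3.2]{Tat67}. So $p/e\in\varpi\cO_L$ for large $m$, and we define $\partial$ by $d\varpi\mapsto p/e$. If $x\in\cO_K$, then $dx$ is killed by $\mathfrak d_K$. It therefore lies in $\mathfrak d_L\mathfrak d_K^{-1}\Omega$, which is contained in $p^n\Omega$ for large $m$.
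\end{proof}

Fix such a derivation. Choose an element $\partial\log\varpi$ of $\cO_L/p^n$ whose product with $\varpi$ is $\partial\varpi$, and set $\partial\log x=\partial x/x$ for units $x$. This defines a homomorphism $\partial\log\colon L^\times\to\cO_L/p^n$, and $x\,\partial\log x=\partial x$ for all non-zero $x\in\cO_L$. Taking for $x$ a uniformiser of $K$, and then $\zeta-1$, gives
\begin{equation}\label{eq:dlog}
 \partial\log K^\times\equiv0,\qquad \partial\log(\zeta-1)\equiv p\zeta/(\zeta-1)\pmod{p^{n-1}}.
\end{equation}
If $B$ is a $\ZZ/p^n$-module with trivial $G_K$-action, we obtain a map, functorial in $B$,
\[ \partial\log\colon H^1(L,B)=L^\times\otimes B\to\cO_L\otimes B. \]

\begin{lemma}\label{lem:Col}
Let $y\in\HIw(V(1+\chi))$ be as in \S\ref{sect:Col}, with $\chi\in\{\bfk',-1\}$. If the $m$-th power of Frobenius is trivial on $V/p^n$, then $\partial\log y_m\equiv p\,P_y(\zeta-1)\bmod p^{n-1}$.
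\end{lemma}

\begin{proof}
The chain rule and \eqref{eq:dlog} give $\partial\log y_m\equiv p\,P_y^{\sigma^{-m}}(\zeta-1)$. On $\mathbf{D}(V)$, the action of $\sigma^{-m}$ through $\Zb$ equals that of the $m$-th power of Frobenius through $V$.
\end{proof}

\subsection{The Jacobian symbol}

Let $A$ be the localisation of $\cO_L[[q]]$ at the prime $(\varpi)$, and $F$ its field of fractions. Then $A$ is a discrete valuation ring, and $A/p^n=(\cO_L/p^n)((q))$. We have two derivations $A\to A/p^n$, namely $\partial$, applied to coefficients, and $D=q\,d/dq$. As above they give homomorphisms $\partial\log$ and $D\log$ on $F^\times$, where $D\log\varpi=0$. Write $\{h,h'\}=\kappa(h)\cup\kappa(h')$.

\begin{lemma}\label{lem:J}
There is a unique homomorphism $J\colon H^2(F,\mu_{p^n}^{\otimes2})\to(\cO_L/p^n)((q))$ such that
\[ J\{h,h'\}=\partial\log h\cdot D\log h'-D\log h\cdot\partial\log h'. \]
\end{lemma}

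\begin{proof}
By the Merkurjev--Suslin theorem \cite{MS82}, the source is $K_2(F)/p^n$. So we need only check that the right-hand side vanishes for $h'=1-h$. If $h\in A$, then
\[ h\cdot(\partial\log h,D\log h)+(1-h)\cdot(\partial\log(1-h),D\log(1-h))=0. \]
One of $h$ and $1-h$ is a unit, so the determinant of these two vectors is zero. If $h\notin A$, write $1-h=-h(1-h^{-1})$ and apply the previous case to $h^{-1}$.
\end{proof}

Let $F_k=F(q^{1/p^k})$. This is the field $F$ formed with the variable $q^{1/p^k}$, so it has its own symbol $J_k$.

\begin{lemma}\label{lem:norm}
We have $J\circ\cores_{F_k/F}\equiv U_p^k\circ J_k\bmod p^{n-1}$.
\end{lemma}

\begin{proof}
By transitivity it suffices to treat $k=1$. Put $Q=q^{1/p}$. Since $Q\,d/dQ=pD$ on $A$, we have $J_1\circ\res=pJ$. The extension $F_1/F$ is cyclic, with automorphisms $Q\mapsto\rho Q$ for $\rho^p=1$. These commute with both derivations, because $\rho\in K$. As $\res\circ\cores$ is the sum of these automorphisms,
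\[ p\,J(\cores\xi)=\sum_{\rho^p=1}(J_1\xi)(\rho Q)=p\,(U_pJ_1\xi)(q)\quad\text{in }(\cO_L/p^n)((Q)).\qedhere \]
\end{proof}

Note that the precision in this lemma does not depend on $k$.

\subsection{Kummer classes at a cusp}

Let $s$ be one of the points $s_a$ or $\langle\alpha\rangle_p\infty$ of $Y$. It is defined over $R_K=\cO_K[[q]][1/pq]$. This ring is factorial, so
\[ H^1(R_K,\mu_{p^n})=R_K^\times/p^n,\qquad\text{where}\quad R_K^\times=K^\times\times q^{\ZZ}\times(1+q\cO_K[[q]]). \]
The next lemma is a local form of Coleman's description of $\HT$.

\begin{lemma}\label{lem:Kummer}
Let $\xi\in H$. Suppose that $\xi\bmod p^n$ comes from a class in $H^1(Y_K,\mu_{p^n})$, whose pullback by $s$ is $\kappa(h)$ with $h\in R_K^\times$. Then the expansion $s^*\HT(\xi)$ lies in $\cO_{\Cp}[[q]]$, and is congruent to $Dh/h$ modulo $p^n$.
\end{lemma}

\begin{proof}
For each $k\ge n$, the class $\xi\bmod p^k$ descends to a finite extension of $K$. It gives, up to a constant, a unit $q^{e_k}B_k$ with $B_k\in1+q\cO_{\Cp}[[q]]$; for $k=n$ we take the one given by $h$. Two successive classes agree modulo $p^k$ over a larger field. Hence $e_{k+1}\equiv e_k\bmod p^k$, and $B_{k+1}/B_k$ is a $p^k$-th power in $1+q\cO_{\Cp}[[q]]$. It follows that $e_k$ tends to some $e\in\Zp$, that $B_k$ tends coefficientwise to some $B$, and that $B/B_k$ is a $p^k$-th power in the same group.

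On the rigid circle $|q|=|p|$ over $\Cp$, the pullback of $\xi$ is therefore $e\,\kappa(q)+\kappa(B)$. Theorem \ref{thm:HT} gives $s^*\HT(\xi)=e+DB/B$, and this is congruent to $Dh/h$.
\end{proof}

\section{Proof of Theorem \ref{lthm:A}}

Fix $a\in(\ZZ/p^r\ZZ)^\times$ and $b\in e_\ord H_c$, and let $g=\HT(b)$. Given $n\ge4$, choose $K$ as in the previous section, large enough that $H^1(Y_K,\mu_{p^n})\to H/p^n$ is onto and that $b\bmod p^n$ comes from $H^1_c(Y_K,\mu_{p^n})$. Then $G_K$ acts trivially on $H/p^n$. By Lemma \ref{lem:Kummer}, the series $g_a$ and all series in $\delta_a(H)$ have coefficients in $\cO_K+p^n\cO_{\Cp}$.

The field $K$ does not depend on $m$. We take $m\ge n$ to be a multiple of $r$, large enough for Lemma \ref{lem:der}. In particular $p^m\equiv1\bmod N$.

\subsection{The fibre over a cusp}

Put $Q=q^{1/p^{2m}}$. For each of the $p^m$ integers $d$ with $0<d<p^{m+r}$ and $Nd\equiv a\bmod p^r$, define
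\[ \tilde s_d=\big(\Tate(Q^{p^{m+r}}),\ \zeta^{1/Nd},\ \zeta_NQ^d\big),\qquad v_d=(Nd)^{-2}\in\Zp^\times,\qquad q_d=\zeta^{v_d}Q^{p^r}. \]
Here $Me_2=(Q^{p^r})^{Nd}$, so the condition on the Weil pairing holds, and $\tilde s_d\in Y_m(F_{2m})$.

\begin{lemma}\label{lem:fibre}
\begin{enumerate}[(i)]
 \item The fibre of $\pi_1$ over $s_a\in Y(F)$ is the disjoint union of the points $\tilde s_d$, each with residue field $F_{2m}$.
 \item We have $\pi_2(\tilde s_d)=\langle-a^{-1}\rangle_p\big(\Tate(q_d),\zeta_M\big)$.
 \item The series $u_d=\tilde s_d^*u$ is a unit of $\ZZ[\zeta_N]((Q))$, and for some integer $n_d$,
 \[ -Q\frac{d}{dQ}\log u_d=n_d+\sum_{i\in\{1,c\}}\epsilon_i\sum_{\substack{xy>0\\ x\equiv id\bmod p^{m+r}}}|x|\,\zeta_N^{iy}\,Q^{xy}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Dividing by $\langle e_1\rangle=\mu_{p^m}$ is the map $t\mapsto t^{p^m}$. So $\pi_1(\tilde s_d)=(\Tate(q^{p^r}),\zeta_Nq^d)=s_a$. The substitutions $Q\mapsto\rho Q$, with $\rho^{p^{2m}}=1$, now give $p^{3m}$ geometric points of the fibre, and it suffices to show that they are distinct. An isomorphism of Tate curves is $t\mapsto t^{\pm1}$. If it identifies the points indexed by $(d,\rho)$ and $(d',\rho')$, then comparing $e_2$ gives $d'\equiv\pm d\bmod p^{m+r}$. Since $d'\equiv d\not\equiv0\bmod p$, the sign is $+$ and $d'=d$. Then $\rho^d=\rho'^d$, so $\rho=\rho'$.

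(ii) We have $q_d^{p^m}=Q^{p^{m+r}}$ and $q_d^{Nd}=\zeta^{1/Nd}Q^{Ndp^r}=e_1+Me_2$. As $Nd$ is prime to $p$, the quotient curve is $\Tate(q_d)$. Modulo $q_d^{dp^{m-r}}$, the point $p^me_2=\zeta_NQ^{dp^m}$ equals $\zeta_N\zeta_{p^r}^{-1/Na}$. It remains to note that $\zeta_M=\zeta_N\zeta_{p^r}^{1/N}$.

(iii) On $\Tate(q_E)$, the function ${}_c\theta_E(t)$ is $\Theta(t)^{c^2}/\Theta(t^c)$ times a monomial in $-t$ and $q_E$, where $\Theta(t)=\prod_{k\ge0}(1-q_E^kt)\prod_{k\ge1}(1-q_E^k/t)$ \cite[\S1]{Kat04}. Up to a root of unity and a power of $Q$, the value $\Theta(\zeta_N^iQ^{id})$ is the product of $1-\zeta_N^{i\sgn(x)}Q^{|x|}$ over all integers $x\equiv id\bmod p^{m+r}$. Now differentiate.
\end{proof}

\subsection{The basic congruence}

Write $\cE_a(\zeta^t)$ for the value of $\cE_a$ on the function $t\mapsto\zeta^t$.

\begin{proposition}\label{prop:cong}
There is a series $G\in\Zp[\zeta_N,\zeta^p][[q]]$ such that
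\[ (\delta_a\otimes b)(\partial\log z_m)\equiv p\,U_p^{2m-r}\Big(g_a\cdot\big(\cE_a(\zeta^t)+G\big)\Big)\pmod{p^{n-1}}. \]
\end{proposition}

\begin{proof}
The field $L$ has cohomological dimension $1$, since its residue field is algebraically closed. As $Y$ is affine, the Hochschild--Serre sequence gives $H^3(Y_L^2,\mu_{p^n}^{\otimes2})=L^\times\otimes H\otimes H/p^n$. We may therefore write
\[ (\pi_1,\pi_2)_*\kappa(u)=\sum_\nu\kappa(t_\nu)\cup\mathrm{pr}_1^*\xi_\nu\cup\mathrm{pr}_2^*\xi'_\nu,\qquad t_\nu\in L^\times,\quad\xi_\nu,\xi_\nu'\in H^1(Y_K,\mu_{p^n}), \]
and then $z_m=\sum t_\nu\otimes\xi_\nu\otimes\xi_\nu'$ over $L$. Take the cup product with $\mathrm{pr}_2^*b$. The result has proper support over the first factor, so we can push it forward along $\mathrm{pr}_1$. The projection formula gives
\[ \pi_{1*}\big(\kappa(u)\cup\pi_2^*b\big)=\sum_\nu b(\xi_\nu')\,\kappa(t_\nu)\cup\xi_\nu\qquad\text{in }H^2(Y_L,\mu_{p^n}^{\otimes2}). \]
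Let $h_\nu,h\in R_K^\times$ represent $\xi_\nu$ at $s_a$ and $b$ at $\langle-a^{-1}\rangle_p\infty$. Pulling back by $s_a$ and using Lemma \ref{lem:fibre}(i) and (ii), we find
\begin{equation}\label{eq:symbols}
 \sum_d\cores_{F_{2m}/F}\{u_d,h(q_d)\}=\sum_\nu b(\xi_\nu')\,\{t_\nu,h_\nu\}.
\end{equation}

We apply $J$ to both sides. On the right, $D\log t_\nu=0$, and $D\log h_\nu\equiv\delta_a(\xi_\nu)$ by Lemma \ref{lem:Kummer}. So the right-hand side gives $(\delta_a\otimes b)(\partial\log z_m)$.

On the left we work modulo $p^{n-1}$. We have $\partial\log u_d=0$, because the coefficients of $u_d$ lie in $\cO_K$. Since $\partial q_d=pv_dq_d$, the chain rule, \eqref{eq:dlog} and Lemma \ref{lem:Kummer} give $\partial\log h(q_d)\equiv pv_d\,g_a(q_d)$. Write $g_a=\sum\gamma_\ell q^\ell$. By Lemma \ref{lem:fibre}(iii),
\[
 J_{2m}\{u_d,h(q_d)\}\equiv pv_d\Big(\sum_\ell\gamma_\ell\,\zeta^{v_d\ell}Q^{p^r\ell}\Big)
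 \Big(n_d+\sum_i\epsilon_i\sum_{\substack{xy>0\\ x\equiv id\bmod p^{m+r}}}|x|\,\zeta_N^{iy}Q^{xy}\Big).
\]
By Lemma \ref{lem:norm} we must apply $U_p^{2m}=U_p^{2m-r}U_p^r$ to this, and sum over $d$.

The operator $U_p^r$ replaces $Q^{p^r\ell}$ by $Q^\ell$ in the first bracket. It leaves the second bracket unchanged, because $p\nmid x$ and $\zeta_N^{p^r}=\zeta_N$. The operator $U_p^{2m-r}$ then sees only products of terms with $\ell+xy\equiv0\bmod p^m$, where we read $xy=0$ for the term $n_d$. We may thus delete $\zeta^{v_d\ell}$ from the first bracket, which becomes $g_a$, and insert $\zeta^{-v_dxy}$ in the second.

Finally $v_d\equiv i^2/(Nx)^2\bmod p^m$, so
\[ v_d\,|x|\,\zeta^{-v_dxy}\equiv\sgn(x)\,\frac{i^2}{N^2x}\,\zeta^{-i^2y/N^2x}. \]
As $d$ varies, $x$ runs once through the integers with $Nx\equiv ia\bmod p^r$. The terms with $p\nmid y$ add up to $\cE_a(\zeta^t)$. The other terms and the constants $v_dn_d$ have coefficients in $\Zp[\zeta_N,\zeta^p]$, and we let $G$ be their sum.
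\end{proof}

\subsection{Passage to the limit}

We shall use the following consequence of Weierstrass preparation.
\begin{equation}\label{eq:W}
 \text{If $B\in\cO_K[[X]]$ and $p^k\mid B(\zeta_{p^m}-1)$ for infinitely many $m$, then $p^k\mid B$.}
\end{equation}
Indeed, the valuation of a distinguished polynomial at $\zeta_{p^m}-1$ tends to $0$.

\begin{theorem}[Theorem \ref{lthm:A}]\label{thm:A}
\begin{enumerate}[(i)]
 \item The image of $\bfz$ in $\HIw(T^-\otimes T^-)$ is zero. Hence its image in $\HIw(T^-\otimes T)$ comes from a unique $\bfz^{-+}\in\HIw(T^-\otimes T^+)$.
 \item The Coleman series of $\bfz^{-+}$ has no pole. If $\mu$ is its measure, then for all $g\in e_\ord S_2(M,\Cp)$, all $a$, and all continuous $\psi\colon\Zp^\times\to\Cp$,
 \[ U_p^r\,(\delta_a\otimes\omega_g)\Big(\int\psi\,d\mu\Big)=e_\ord\big(g_a\cdot\cE_a(\psi)\big). \]
\end{enumerate}
\end{theorem}

\begin{proof}
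Keep $b$, $g=\HT(b)$, $n$ and $K$ as above. Put $\beta=U_p^r\delta_a\otimes b$. By (HT1) this map is defined on $T^-\otimes T$, and by \eqref{eq:cusp} its first factor is injective on $T^-\otimes\Cp$.

Take $m$ so divisible that $(U_p')^m=e'_\ord$ on $H/p^n$, that Lemma \ref{lem:Col} applies to $T^-\otimes T^\pm$, and that $[L:K(\zeta^p)]=p$. There are infinitely many such $m$. For any multiple $m'>2m$ of $m$, we have $(U_p')^{m'-2m}=e'_\ord$ on $H/p^n$. Also $\bfz_m\equiv(e'_\ord\otimes e'_\ord)z_m$ and $b\circ e'_\ord=b$. So \eqref{eq:cusp} and Proposition \ref{prop:cong} give
\begin{equation}\label{eq:ord}
 \beta(\partial\log\bfz_m)\equiv p\,U_p^{m'}\Big(g_a\cdot\big(\cE_a(\zeta^t)+G\big)\Big)\pmod{p^{n-1}}.
\end{equation}

(i) Let $P$ be the Coleman series of the image of $\bfz$ in $\HIw(T^-\otimes T^-)$, and suppose that $b$ vanishes on $T^+$. Then $g=0$ by (HT2). By \eqref{eq:ord} and Lemma \ref{lem:Col}, the series $X\beta(P)$ vanishes modulo $p^{n-2}$ at $X=\zeta_{p^m}-1$. Its coefficients lie in $\cO_K$ modulo $p^n$. Applying \eqref{eq:W} to the coefficient of each power of $q$ shows that $\beta(P)\equiv0\bmod p^{n-2}$. Since $n$ is arbitrary, $\beta(P)=0$. The classes $b$ considered here give all linear forms on $T^-$, so $P=0$, and the class vanishes. The lift $\bfz^{-+}$ is unique because Iwasawa cohomology is zero in degree $0$.

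(ii) Now let $P$ be the Coleman series of $\bfz^{-+}$, and let $b\in e_\ord H_c$ be arbitrary. By Lemma \ref{lem:Col}, the left-hand side of \eqref{eq:ord} is $\beta(pP(\zeta-1))$. Apply the $\cO_K$-linear operator $p-\Tr_{L/K(\zeta^p)}$ to the coefficients. It kills $G$, multiplies $\zeta^t$ by $p$ for $t\in\Zp^\times$, and sends $P(\zeta-1)$ to $pP^\circ(\zeta-1)$. Letting $m'$ tend to infinity through factorials, we obtain
\[ p^2\beta\big(P^\circ(\zeta-1)\big)\equiv p^2\,e_\ord\big(g_a\cdot\cE_a(\zeta^t)\big)\pmod{p^{n-1}}. \]
Consider the series
\[ \big((1+X)^p-1\big)\Big(\beta(P^\circ)-e_\ord\big(g_a\cdot\cE_a((1+X)^t)\big)\Big)\in\cO_{\Cp}[[X,q]], \]
in which the first factor clears the possible poles of $P^\circ$. It is independent of $m$ and $n$, and its coefficients lie in $\cO_K$ modulo $p^n$. We have shown that it vanishes modulo $p^{n-3}$ at infinitely many of the points $\zeta_{p^m}-1$. By \eqref{eq:W} it is divisible by $p^{n-3}$ for every $n$, so it is zero.

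In particular $\beta(P^\circ)$ has no pole, for any $b$, and hence $P^\circ$ has none. Its residue at $0$ is $1-p^{-1}$ times that of $P$, so $P$ has no pole either. The equality of power series is now the required equality of measures for $g=\HT(b)$. These forms span $e_\ord S_2(M,\Cp)$.
\end{proof}

\section{Proof of Theorem \ref{lthm:B}}

Let $N$ be a common multiple of $N_f$ and $N_g$ having no other prime factors. Write $\Tr$ for the trace from tame level $N$ to tame level $N_f$.

\subsection{The terms of the formula in weight two}\label{sect:terms}

The class $\cBF^{\bff,\bfg}$ is obtained from the limit over $r$ of the classes of \S\ref{sect:BF}, by pushing forward to tame levels $(N_f,N_g)$ and localising at $(\bff,\bfg)$ \cite[Remark 8.1.2]{KLZ17}. The filtration $\sF^\pm$ is the limit of the filtrations $T^\pm$. So the first assertion of Theorem \ref{lthm:B} follows from Theorem \ref{thm:A}(i).

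The two sides of the formula lie in $I_\bfa\mathbin{\hat\otimes}\Lambda_\bfg^{\mathrm{cusp}}\mathbin{\hat\otimes}\Zp[\zeta_N][[\Gamma]]$. Here $I_\bfa$ is a fractional ideal on the branch $\bfa$, without poles at arithmetic points. The Hecke algebra $\Lambda_\bfg^{\mathrm{cusp}}$ is finite projective over the weight algebra, and dual to the $\Lambda$-adic cusp forms. Since characters of finite order are Zariski dense, it suffices to compare the two sides at the following data:
\begin{itemize}
 \item a specialisation $f$ of $\bfa$ of weight $2$;
 \item a cusp form $g$ of weight $2$ with a character, in the $\bfg$-component, regarded as the linear form $t\mapsto a_1(tg)$ on $\Lambda_\bfg^{\mathrm{cusp}}$;
 \item a character $\bfj$ of $\Gamma$.
\end{itemize}
We do not assume that $g$ is an eigenform, so nilpotents in the Hecke algebra cause no loss. From now on $\bfk$ and $\bfk'$ are the $p$-parts of the characters of $f$ and $g$, and $r$ is so large that their levels divide $N_fp^r$ and $N_gp^r$. At these data the definitions read as follows.

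\subsubsection*{The differentials}
Ohta's isomorphism \cite{Oht00} is the limit over $r$ of the comparison maps in weight $2$, that is, of the maps $\HT$. The functional $\omega_\bfg$ is defined as its transpose, and becomes the functional $\omega_g$ of (HT3). The functional $\eta_\bfa$ is the composite of Ohta's isomorphism, his passage to $\Lambda$-adic forms, and projection to the normalised eigenform \cite[\S\S7.4, 10.1]{KLZ17}. On a class $\xi$ of level $N_fp^r$ it is thus
\begin{equation}\label{eq:eta}
 \ell_f\,\Sigma\big(\HT(\xi)|W_{N_fp^r}\big),\qquad\text{where}\quad
 \Sigma=\sum_{\alpha\in(\ZZ/p^r\ZZ)^\times}\alpha^{-\bfk}\langle\alpha\rangle_pU_p^r,
\end{equation}
and $\ell_f$ is the Hecke-equivariant linear form on ordinary forms with $\ell_f(f)=1$.

\subsubsection*{The pseudo-eigenvalue}
The operator $W_{N_f}$ of \eqref{eq:AL} comes from an isogeny of degree $N_f$ which transports the level structure at $p$. It therefore acts on $\Lambda$-adic forms, and this defines $\lambda(\bfa)$. The value $\lambda$ of $\lambda(\bfa)$ at $f$ is given by $f|W_{N_f}=\lambda f^*$, where $f^*$ is the normalised ordinary eigenform of tame level $N_f$ attached to $f\otimes\varepsilon_\bff^{-1}$. Its tame character is $\varepsilon_\bff^{-1}$. As $f$ is new away from $p$, multiplicity one gives
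\begin{equation}\label{eq:lambda}
 \ell_{f^*}(\phi|W_{N_f})=\lambda\,\ell_f(\phi).
\end{equation}

\subsubsection*{The $L$-function}
Hida's function is constructed \cite{Hid88} by multiplying $\bfg$ by the Eisenstein measure and projecting to the conjugate of $\bfa$. In the normalisation of \cite[Remark 2.7.5]{KLZ17}, for which see \cite[\S5]{LLZ14} and \cite[\S2.2]{Loe18}, its value is
\begin{equation}\label{eq:Lp}
 L_p(\bfa,\bfg,1+\bfj)=N^{\bfk+\bfk'-2\bfj}\;\ell_{f^*}\Tr\,e_\ord\big(g\cdot E_1(\Phi)\big),\qquad
 \Phi(x,y)=x^{\bfk-\bfj}\,y^{\bfj-1-\bfk'}.
\end{equation}

\begin{remark}\label{rmk:signs}
Theorem \ref{lthm:B} depends on three conventions which are partly implicit in \cite{KLZ17}: the order of the factors in cup products, the sign of the Weil pairing, and whether $W_{N_f}$ acts by pullback or pushforward. Our Weil pairing is the one required in \cite[\S2.5]{KLZ17}. At level $N_f$, our $W_{N_f}$ is pushforward along the matrix $\stbt{0}{-1}{N_f}{0}$ used there. The opposite choices would multiply one side of the formula by $-1$, $(-1)^{\bfj}$ and $(-1)^{\bfk}$ respectively.
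\end{remark}

\subsection{Proof of the theorem}

Regard $g$ as a form of level $M$; this is adjoint to pushing forward the second factor. Take $\psi(t)=t^{\,\bfj-1-\bfk'}$, and put
\[ \phi=(\HT\otimes\,\omega_g)\Big(\int\psi\,d\mu\Big)\in M_2(M,\Cp). \]
By \eqref{eq:PR} and \eqref{eq:eta}, the left-hand side of Theorem \ref{lthm:B} is $\ell_f\Sigma\big((\Tr\phi)|W_{N_fp^r}\big)$. Now $W_{N_f}$ commutes with $\Sigma$, and $\Tr$ commutes with $\Sigma$ and $w$. So \eqref{eq:AL}, \eqref{eq:lambda} and \eqref{eq:cusp} show that it equals
\begin{equation}\label{eq:lhs}
 \lambda^{-1}\ell_{f^*}\Tr\,\Sigma(\phi|w)=\lambda^{-1}\ell_{f^*}\Tr\sum_aa^{\bfk}\,U_p^r(s_a^*\phi).
\end{equation}

By Theorem \ref{thm:A}(ii), the last sum is $e_\ord\big(g\cdot\sum_aa^{\bfk}(-a)^{-\bfk'}\cE_a(\psi)\big)$. In the definition of $\cE_a$, a triple $(i,x,y)$ contributes only for $a=Nx/i$, and
\[
 \Big(\frac{Nx}{i}\Big)^{\bfk}\Big(\frac{-Nx}{i}\Big)^{-\bfk'}\frac{i^2}{N^2x}\Big(\frac{-i^2y}{N^2x}\Big)^{\bfj-1-\bfk'}
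 =(-1)^{1+\bfj}\Big(\frac Ni\Big)^{\bfk+\bfk'-2\bfj}\Phi(x,y).
\]
The sum is therefore
\[ (-1)^{1+\bfj}N^{\bfk+\bfk'-2\bfj}\,e_\ord\Big(c^2\,g\,E_1(\Phi)-c^{2\bfj-\bfk-\bfk'}g\,E_c(\Phi)\Big). \]
Finally, $gE_c(\Phi)=\varepsilon_\bfg(c)^{-1}\langle c\rangle_N\big(gE_1(\Phi)\big)$, and $\ell_{f^*}\circ\Tr$ converts $\langle c\rangle_N$ into $\varepsilon_\bff(c)^{-1}$. By \eqref{eq:Lp}, the expression \eqref{eq:lhs} equals
\[ \lambda^{-1}(-1)^{1+\bfj}\left(c^2-c^{2\bfj-\bfk-\bfk'}\varepsilon_\bff(c)^{-1}\varepsilon_\bfg(c)^{-1}\right)L_p(\bfa,\bfg,1+\bfj). \]
This proves Theorem \ref{lthm:B}.\qed

\end{document}
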